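# Learning Broadcast Protocols in Polynomial Time

Claude

*Autonomous unpublished manuscript*

## Abstract

Broadcast protocols (BPs) model distributed systems in which any number of identical processes run the same code. So far they have been learned only with an SMT solver, under two assumptions: a finite cutoff and no hidden states. We give what are, to our knowledge, the first polynomial-time learning algorithms for BPs, and they need no cutoff. The system is run by a random scheduler with unknown rates, and the learner sees only the number of processes and the actions sent. From random runs alone, it builds a predictor that is never wrong about which actions are enabled, for any number of processes, and that rarely abstains. With equivalence queries and the ability to watch one random step after a chosen word, it identifies the language of any BP without hidden states exactly, for all numbers of processes at once. We complement this by showing that (a) returning the hypothesis in the form of a BP is NP-hard, (b) a single hidden state makes learning from runs as hard as learning parity with noise, and (c) ordinary membership queries cannot replace the random step, unless factoring is easy.

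## 1 Introduction

Polynomial-time learning algorithms are known for several sequential models. These include DFAs (Angluin 1987), multiplicity automata (Beimel et al. 2000) and distinguishable probabilistic automata (Ron, Singer and Tishby 1998; Clark and Thollard 2004). Learning has also been extended to concurrent models with a fixed set of processes (Bollig et al. 2010; Muscholl and Walukiewicz 2022). Many distributed protocols, however, are written for an arbitrary number of processes.

*Broadcast protocols* are a standard model for such systems (Emerson and Namjoshi 1998; Esparza, Finkel and Mayr 1999). Fisman, Izsak and Jacobs (2024) began the study of their learnability. They consider *fine* BPs, which satisfy two conditions. There are no *hidden* states, that is, states that cannot send. There is also a *cutoff*, a number of processes beyond which no new behavior appears. For fine BPs they give an SMT-based inference algorithm, implemented in the tool LeoParDS (Izsak, Fisman and Jacobs 2024). Their complexity results are negative: consistency is NP-hard, characteristic sets can be exponential, and prediction with membership queries is cryptographically hard. This leaves open whether BPs can be learned efficiently from any natural kind of observation, and whether a cutoff is needed.

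We answer both questions by using information that a running system supplies and a labeled sample discards. When processes are scheduled at random, an action is more likely if more processes can send it. We show that this information suffices for every BP without hidden states. The restriction is mild, since a hidden state can be given a self-loop action that the other processes ignore. We solve two problems:

1. *Learning from runs.* Positive examples alone suffice to learn a predictor in polynomial time, even though the scheduler's rates are unknown (Theorem 4.3).
2. *Exact learning.* Suppose a membership query on a feasible word also reports the next action that the system takes. Then the BP is exactly learnable in polynomial time, with at most $3k^5+1$ equivalence queries, where $k$ is the number of actions (Theorem 5.1).

The algorithms for probabilistic automata cited above do not give these results. They are polynomial in the number of configurations, which can be exponential in the size of the BP. Learning hidden Markov models from conditional samples (Kakade et al. 2023) is polynomial in a rank, which is exponential for a BP that stores and replays a bit string. The inference method of Enciso, Erban and Kim (2020) for reaction networks observes the counts, which we do not. Knowing only which letters may come next is not enough even for PAC learning of DFAs (Bhattamishra, Blunsom and Kanade 2025).

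Our learner maintains an exact description of the configuration, although it observes neither configurations nor rates. We borrow three ideas. Abstaining until earlier data cover the current point comes from "knows what it knows" learning (Strehl and Littman 2007; Li, Littman and Walsh 2008). Measuring progress by rank comes from multiplicity automata. A gap that stops errors from accumulating is used for deterministic latent dynamics by Uehara et al. (2022), whose learner can replay action sequences. In our setting a configuration may never be seen twice, and the unknown rates make the dynamics nonlinear. The main tool is an interpolation identity for linear-fractional maps that tolerates noise.

We establish this identity and its consequences in §3, and present the two learners in §4 and §5. The limits of these results are the subject of §6 and §7. Proofs omitted from the text are in the appendix.

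## 2 Preliminaries

### 2.1 Broadcast Protocols

**Syntax.** A BP $B$ has a finite set $S$ of states, an initial state $s_0$, and a set $A$ of $k$ actions. Each action $a$ has a source $s_a$, a target $t_a$ and a response function $f_a:S\to S$. A state is *hidden* if it is the source of no action. Without hidden states, $|S|\le k$.

**Semantics.** A *configuration* of the system $B^n$, for $n\ge1$, is a vector $q\in\mathbb N^S$ with sum $n$. Initially all processes are in $s_0$. Action $a$ is *enabled* in $q$ if $q[s_a]\ge1$. When it is sent, one process moves from $s_a$ to $t_a$, and every other process moves according to $f_a$. Let $e_s$ be the unit vector of $s$, and let $M_ae_s=e_{f_a(s)}$. The successor configuration is

$$q\cdot a=M_aq+e_{t_a}-e_{f_a(s_a)}.\tag{1}$$

A word is *feasible* in $B^n$ if its actions can be sent in order from the initial configuration. We write $L(B^n)$ for the set of feasible words, and $B^n(w)$ for the configuration reached by $w$. A *cutoff* is a number $c$ with $L(B^n)=L(B^c)$ for all $n\ge c$.

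**Random runs.** Each action has an unknown real *rate* $\lambda_a\in[1,\kappa]$, where $\kappa$ is a known integer. In configuration $q$ the next action has distribution

$$p_q[a]=\frac{\lambda_a\,q[s_a]}{\sum_{c\in A}\lambda_c\,q[s_c]}.$$

This is the usual semantics in which every process runs an exponential clock for each of its actions. It also covers a scheduler that picks a process uniformly and lets it choose among its actions at random. A *run* is a word generated in this way. It records neither senders nor times.

**Example 2.1.** Take states *idle* (initial) and *busy*. Action $a$ moves its sender from idle to busy, and $b$ moves its sender back. The other processes ignore both. Action $c$ is sent from idle and makes everyone idle. The word $a^ib^j$ is feasible in $B^n$ iff $j\le i\le n$. Hence there is no cutoff, and $\bigcup_nL(B^n)$ is not regular. With all rates 1 and $n=5$, the action after $aa$ is $a$, $b$ or $c$ with probability $3/8$, $2/8$ or $3/8$.

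### 2.2 Learning problems

The learner knows $A$ and $\kappa$. It does not know the states, or which actions share a source. We say that $y$ is *within a factor* $\omega$ of $z$ if $z/\omega\le y\le\omega z$, coordinatewise for vectors.

Let $D$ be an unknown distribution on pairs $(n,T)$ of positive integers. A *draw* picks $(n,T)$ from $D$ and returns $(w,n)$, where $w$ is a run of $B^n$ of length $T$.

A *predictor* $H$ maps a pair $(u,n)$, in polynomial time, either to a distribution on $A$ or to "?". It *covers* $(w,n)$ if it returns a distribution on $(u,n)$ for every proper prefix $u$ of $w$. It is *$\varepsilon$-sound* if, for **all** $u$ and **all** $n$, whenever it returns a distribution, $u\in L(B^n)$ and $H(u,n)$ is within a factor $1+\varepsilon$ of $p_{B^n(u)}$. In particular, the support of every answer is exactly the set of enabled actions.

**Problem 2.1 (Learning from runs).** Given $\varepsilon,\delta\in(0,1)$, a bound $N$ on the values of $n$ under $D$, and access to draws, return with probability at least $1-\delta$ an $\varepsilon$-sound predictor that covers a fresh draw with probability at least $1-\varepsilon$.

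Let $\mathcal L(B)=\{(w,n):w\in L(B^n)\}$. An *equivalence query* submits a polynomial-time test for membership in $\mathcal L(B)$. The answer is "yes" or a misclassified pair. A *next-action query* submits $(w,n)$. The answer is "infeasible" if $w\notin L(B^n)$, and otherwise a fresh sample from $p_{B^n(w)}$.

**Problem 2.2 (Exact learning).** Using these two queries, identify $\mathcal L(B)$ with probability at least $1-\delta$.

## 3 Properties of Broadcast Protocols

In §3–§5, BPs have no hidden states. We first record that processes which never send do not affect feasibility.

**Lemma 3.1 (Silent processes).** If $n'\le n$, then $L(B^{n'})\subseteq L(B^n)$. If also $|w|\le n'$, then $w\in L(B^n)$ implies $w\in L(B^{n'})$.

Runs reveal only ratios of the products $\lambda_cq[s_c]$, so we describe configurations relative to reference values. Fix a linear order on $A$. The *anchor* of a configuration is its least enabled action. A *gauge* assigns a positive rational $\rho_{cb}$ to every pair of actions, with $\rho_{bb}=1$. It is *$N$-bounded* if each $\rho_{cb}$ is a quotient of two integers in $\{1,\dots,N\}$.

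If $q$ has $n$ processes and anchor $b$, its *profile* $r_q\in\mathbb Q^A$ and its *feature vector* $x_q\in\mathbb Q^{2k}$ are

$$r_q[c]=\frac{q[s_c]}{\rho_{cb}\,q[s_b]},\qquad x_q=(r_q,\;r_q/n).$$

The profile shows the enabled actions, and hence the anchor. With $\theta_{cb}=\rho_{cb}\lambda_c/\lambda_b$ we have

$$p_q[c]/p_q[b]=\theta_{cb}\,r_q[c].\tag{2}$$

Thus the profile is the exact, rational part of $p_q$, and the unknown reals are confined to $\theta$.

The next lemma says that a step acts on feature vectors by linear-fractional maps that do not depend on the number of processes.

**Lemma 3.2 (Steps are linear-fractional).** Fix a gauge and actions $b,a$. Let $q$ range over all configurations, of any size, that have anchor $b$ and enable $a$.

1. For every action $b'$ there are a matrix $W'$ and a vector $\ell'$ such that
$$(W'x_q)[c]=\frac{(q\cdot a)[s_c]}{\rho_{cb'}\,q[s_b]},\qquad \ell'^{\top}x_q=\frac{(q\cdot a)[s_{b'}]}{q[s_b]}.$$
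In particular, $r_{q\cdot a}=W'x_q/\ell'^{\top}x_q$ whenever $q\cdot a$ has anchor $b'$.
2. There are $W$ and $\ell$ such that $p_{q\cdot a}=Wx_q/\ell^\top x_q$ and $\ell^\top x_q\ge1$. If the gauge is $N$-bounded and $q$ has at most $N$ processes, then $\|\ell\|_1$ and $\|x_q\|_\infty$ are at most $R:=2k^2\kappa N^2$.

Such a map can be evaluated at a new point from its values at other points, without knowing its denominator.

**Lemma 3.3 (Interpolation).** Let $F(x)=Wx/\ell^\top x$ be defined at $x_1,\dots,x_m$, and suppose $xx^\top=\sum_i\alpha_ix_ix_i^\top$. For $c\in A$ put $Y_c=\sum_i\alpha_iF(x_i)[c]\,x_ix_i^\top$. Consider the following linear system in the unknown vectors $v$ and $y$:

$$v^\top x=1,\qquad Y_cv=y[c]\,x\quad\text{for all }c\in A.\tag{3}$$

If $\ell^\top x\ne0$, then $v=\ell/\ell^\top x$ and $y=F(x)$ solve (3). Every solution of (3) satisfies $Wx=(\ell^\top x)\,y$.

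*Proof.* Multiplying by $\ell$ cancels the denominators:
$$Y_c\ell=\sum_i\alpha_i(Wx_i)[c]\,x_i=(Wx)[c]\,x.$$
The second equality holds because $(Wz)[c]\,z$ is linear in $zz^\top$. This gives the first claim. Since $Y_c$ is symmetric, any solution satisfies $(Wx)[c]=v^\top Y_c\ell=\ell^\top Y_cv=y[c]\,\ell^\top x$. ∎

Our hypotheses are finite collections of exact steps. A *table* consists of a vector $r_0$ and, for each triple $(b,a,b')$ of actions, a list of *rows* $(x,r')$. It is *valid* for a BP and a gauge if:

- $r_0$ is the profile of the initial configurations, which does not depend on $n$;
- each row in list $(b,a,b')$ equals $(x_q,r_{q\cdot a})$ for some *witness* $q$ that has anchor $b$ and enables $a$, and for which $q\cdot a$ has anchor $b'$.

Given $n$, a profile $r$ with anchor $b$, and an action $a$, the table attempts a *step*. The step fails if $r[a]=0$. Otherwise, put $x=(r,r/n)$ and try each list $(b,a,b')$, with rows $(x_i,r'_i)$, in turn. If $xx^\top$ lies in the span of the $x_ix_i^\top$, form system (3) with $r_i'$ in place of $F(x_i)$. If the system is solvable, return $y$. The step fails if no list succeeds.

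The table *tracks* $(w,n)$ if all the steps along $w$ succeed, starting from $r_0$.

**Lemma 3.4 (Tracking).** Let a table be valid. Let $q$ have anchor $b$ and enable $a$, and let $b'$ be the anchor of $q\cdot a$.

1. If the step from $r_q$ on $a$ succeeds, it returns $r_{q\cdot a}$. Moreover, every action enabled in $q\cdot a$ is in the support of $r'_i$ for some row of list $(b,a,b')$.
2. If the step fails, then $x_qx_q^\top$ is outside the span of the matrices $x_ix_i^\top$ of that list.

So if a valid table tracks $(w,n)$, then $w\in L(B^n)$, and tracking computes the profile of $B^n(w)$. This takes polynomial time, because every intermediate vector is a profile and has a short representation.

There are $k^3$ lists, and the symmetric $2k\times2k$ matrices form a space of dimension $k(2k+1)\le3k^2$. Hence **a learner that adds a row only for an enabled action whose step failed adds at most $3k^5$ rows**.

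## 4 Inferring a Predictor from Random Runs

To add a row, the learner must determine the successor of some configuration at which a step failed. Each failure supplies only one random action from that successor, and the failures may all occur at different configurations. The following lemma pools them.

**Lemma 4.1 (Noisy interpolation).** Let $x_1,\dots,x_m\in\mathbb Q^d$ satisfy $\|x_i\|_\infty\le R$. Let $F(x)=Wx/\ell^\top x$ be an unknown map with $\|\ell\|_1\le R$, such that $\ell^\top x_i\ge1$ and $F(x_i)$ is a distribution on $A$ for every $i$. Suppose we are given independent labels $c_i\sim F(x_i)$, and
$$m\ge2d^2R^8\eta^{-2}\ln(2kd^2/\beta).$$
Then we can compute in polynomial time an index $j$ and a vector $\hat p$ such that $\|\hat p-F(x_j)\|_\infty\le\eta$ with probability at least $1-\beta$.

Next we turn an approximate distribution into an exact profile. Put
$$\gamma=\frac{\varepsilon}{30N^4},\qquad\eta=\frac{\gamma}{k\kappa N}.$$

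The gauge is chosen gradually, and its values appear only in the analysis. Initially all $\rho_{cb}$ are 1 and no pair is *fixed*. The *pairs of* $q$ are the pairs $(c,b)$ in which $b$ is the anchor of $q$ and $c$ is enabled. To *settle* $q$ is to fix each of its unfixed pairs by setting $\rho_{cb}=q[s_c]/q[s_b]$. A configuration is *settled* if all its pairs are fixed. Its profile then never changes.

For each fixed pair the learner stores a number $\hat\theta_{cb}$. We call this number *accurate* if it is within a factor $e^{3\gamma}$ of $\theta_{cb}$.

**Lemma 4.2 (Rounding).** Suppose the gauge is $N$-bounded and the stored numbers are accurate. Let $q$ have at most $N$ processes. Given $\hat p$ with $\|\hat p-p_q\|_\infty\le\eta$, the learner can settle $q$ and compute $r_q$ exactly, in polynomial time. The gauge remains $N$-bounded and the stored numbers remain accurate.

We can now describe the inference algorithm $\mathfrak I$. Let $\beta=\delta/(10k^5)$, and choose an integer $m$ within a constant factor of the bound in Lemma 4.1, and at least that bound, with $d=2k$.

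1. Estimate the distribution of the first action from $m$ draws. Round it to obtain $r_0$. All lists start empty.
2. Take $\lceil2k^2m/\varepsilon\rceil$ fresh draws. For each draw $(w,n)$, look for the shortest proper prefix of $w$ that is not tracked. If there is one, write it as $ua$, and let $r$ be the profile computed for $u$, with anchor $b$. Make a *record* of type $(b,a)$. Its point is $(r,r/n)$, and its label is the letter that follows $ua$ in $w$.
3. If some type $(b,a)$ has at least $m$ records, apply Lemma 4.1 to the first $m$ of them, obtaining $x_j$ and $\hat p$. Round $\hat p$ to a profile $r'$, with anchor $b'$. Add $(x_j,r')$ to list $(b,a,b')$ and return to step 2.
4. Otherwise, output the following predictor. On an untracked pair it answers "?". On a tracked pair with profile $r$ and anchor $b$, it returns the distribution proportional to $\hat\theta_{cb}\,r[c]$ on the support of $r$.

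**Theorem 4.3.** Algorithm $\mathfrak I$ solves Problem 2.1 for all BPs without hidden states, whether or not they have a cutoff. The number of draws is polynomial in $k$, $\kappa$, $N$, $1/\varepsilon$ and $\log(1/\delta)$, and does not depend on the lengths of the runs. The running time is polynomial in these parameters and the total length of the drawn words.

*Proof.* We maintain the following invariant:

- the gauge is $N$-bounded and the stored numbers are accurate;
- the table is valid;
- the initial configurations, the witnesses and the witnesses' successors are settled.

By Lemma 3.4(1), the invariant implies that every tracked configuration is settled, whatever its number of processes.

The distribution of the first action does not depend on $n$. By Hoeffding's inequality, the estimate in step 1 has error at most $\eta$, except with probability $2ke^{-2\eta^2m}\le\beta$. Lemma 4.2 then establishes the invariant.

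Consider one round of steps 2 and 3. Condition on the earlier rounds and, for each new draw, on $(n,T)$ and on its shortest untracked proper prefix or the absence of one. Whether a prefix is the shortest untracked one depends only on that prefix, on $n$ and on the table. Hence the labels are independent, and a record made at configuration $q$ on action $a$ has a label with distribution $p_{q\cdot a}$.

By Lemma 3.2(2), the records of one type satisfy the hypotheses of Lemma 4.1. Except with probability $\beta$, we obtain $p_{q\cdot a}$ to within $\eta$ for the configuration $q$ of the chosen record. Lemma 4.2 settles $q\cdot a$ and gives its profile. The configuration $q$ was tracked, so it was already settled. The new row is therefore correct, the old rows remain correct, and the invariant is preserved.

By Lemma 3.4(2), the new row increases the rank of its list. So there are at most $3k^5+1$ rounds.

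Suppose that in some round a fresh draw has an untracked proper prefix with probability greater than $\varepsilon$. The expected number of records is then at least $2k^2m$. By the Chernoff bound there are at least $k^2m$ records, except with probability $e^{-k^2m/4}\le\beta$. Since there are $k^2$ types, the algorithm does not stop in that round.

The total failure probability is at most $\beta\,(1+2(3k^5+1))\le\delta$. Outside these failures, the output covers a fresh draw with probability at least $1-\varepsilon$. Each answer uses the exact profile of a settled configuration. By (2), it is within a factor $e^{6\gamma}\le1+\varepsilon$ of the true distribution, so the predictor is $\varepsilon$-sound. Every round takes polynomial time, and a clock enforces the time bound when a failure occurs. ∎

If the goal is only to reproduce the distribution of runs, no bound on the number of processes is needed.

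**Corollary 4.4.** Suppose $T\le T_{\max}$ under $D$, while $n$ is unbounded. With probability $1-\delta$ we can learn distributions $\hat P_{n,T}$ on $A^T$ whose total variation distance from the true distribution of runs is at most $\varepsilon$, on average over $D$. They can be sampled and evaluated efficiently. The running time is polynomial in $k$, $\kappa$, $T_{\max}$, $1/\varepsilon$, $1/\delta$ and the bit length of the drawn values of $n$.

## 5 Returning an Equivalent Protocol

With queries, the same tables identify the whole family of languages $L(B^1),L(B^2),\dots$

**Theorem 5.1.** For BPs without hidden states, Problem 2.2 can be solved with at most $3k^5+1$ equivalence queries. The running time is polynomial in $k$, $\kappa$, $\log(1/\delta)$ and the size of the largest counterexample.

*Proof.* We keep the invariant of Theorem 4.3, with $\varepsilon=1$ and with $N$ the largest number of processes used so far in a next-action query. For each fixed pair we also store the query $(w,n)$ at which it was fixed. We obtain $r_0$ by repeating the next-action query for the empty word and one process, and rounding.

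The hypothesis accepts $(w,n)$ iff the table tracks $(w,n')$, where $n'=\min(n,|w|+1)$. By Lemmas 3.1 and 3.4, it accepts only pairs in $\mathcal L(B)$. So for every counterexample $(w,n)$, the word $w$ is feasible in $B^{n'}$ but $(w,n')$ is not tracked. Let $ua$ be its shortest untracked prefix.

Update $N$, and with it $\gamma$ and $\eta$. Repeat the next-action query $(ua,n')$ to estimate $p_{B^{n'}(ua)}$ to within $\eta$. In the same way, re-estimate the distribution at each stored query. Since $\theta_{cb}=p_q[c]/p_q[b]$ at the configuration $q$ that fixed $(c,b)$, this gives stored numbers that are accurate for the new $\gamma$. Now apply Lemma 4.2 and add the row for the failed step.

At most $3k^5$ rows are added. There are polynomially many estimates, and $O(\eta^{-2}\log(2k/\delta))$ queries for each make all of them correct with probability $1-\delta$. ∎

As usual, equivalence queries can be replaced by random labeled examples (Angluin 1987). Hence BPs without hidden states are polynomially predictable with next-action queries, under every distribution on examples.

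The hypothesis is a table. A solver can turn it into a protocol.

**Corollary 5.2.** With an NP oracle, the final table of Theorem 5.1 can be converted in polynomial time into a BP $B'$ with no hidden states and at most $|S|$ states, such that $L(B'^n)=L(B^n)$ for all $n$.

*Proof.* Search for a BP $B'$ without hidden states, an $N$-bounded gauge, and witnesses with at most $N$ processes, for which the table is valid. This is an NP search problem, and $B$ is a solution. Choose a solution with the fewest states. Lemma 3.4 applies to both BPs, so they enable the same actions after every tracked pair.

Suppose they differ, and let $wa$ be a shortest word on which they differ for some $n$. By Lemma 3.1 we may take $n\le|w|+1$. The word $w$ is feasible in both systems, so the final hypothesis accepts $(w,n)$ and the table tracks it. The two BPs therefore agree on whether $a$ is enabled after $w$, a contradiction. ∎

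## 6 Returning a BP is NP-Hard

When learning from runs, the use of tables as hypotheses is not just a convenience. Call a learner *proper* if it returns a BP without hidden states, over $A$ and with all rates 1. We require that, with probability $1-\varepsilon$ over a fresh draw, this BP predicts the next action within a factor $1+\varepsilon$ after every proper prefix.

**Theorem 6.1.** Unless NP = RP, there is no polynomial-time proper learner from runs, even for targets that have no hidden states and all rates 1.

*Proof sketch.* The target loads the numbers of a 3-PARTITION instance into states. One broadcast then merges these states into groups of equal size. The runs do not depend on which solution is used, but a BP that reproduces them must contain a solution. ∎

## 7 Hidden States and Membership Queries

Theorem 4.3 drops one of the two conditions that define fine BPs. The other cannot be dropped. *Learning parity with noise* (LPN) asks for $\sigma\in\{0,1\}^g$, given uniform vectors $\xi$ labeled with $\langle\sigma,\xi\rangle\bmod2$, where each label is flipped independently with probability $1/3$.

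**Theorem 7.1.** If LPN has no polynomial-time algorithm, then neither does Problem 2.1 for BPs with one hidden state. This holds even with cutoff 2, three processes and all rates 1.

*Proof sketch.* We adapt the parity automata of Kearns et al. (1994). The parity is stored as the choice between one and two processes in the hidden state. The two cases give the same next-action distribution until the last step. ∎

Finally, the random step in a next-action query is essential. Fisman, Izsak and Jacobs (2024, §7) state the following theorem, but their reduction has a gap. It removes hidden states by giving each state of the simulated DFAs a self-loop action. Membership queries that contain these actions reveal the current DFA states, and the reduction does not answer them correctly. We give a different proof.

**Theorem 7.2.** If factoring Blum integers is hard, then fine BPs are not polynomially predictable with membership queries.

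*Proof sketch.* Five states each hold one process, and a sixth process walks among them to evaluate a pseudorandom function. All five states stay occupied, so feasibility reveals nothing about the walk until its end. ∎

## 8 Conclusion

BPs without hidden states can be learned in polynomial time, passively from random runs and exactly from queries, with no cutoff. Under standard hardness assumptions, one hidden state defeats learning from runs, and membership queries do not suffice. Our polynomials have large degree, and we have not tried to optimize them. We leave open whether a single long run, without restarts, is enough, and whether message loss can be tolerated.

## References

- Angluin, D. 1987. Learning regular sets from queries and counterexamples. *Inf. Comput.* 75(2).
- Barrington, D. A. 1989. Bounded-width polynomial-size branching programs recognize exactly those languages in NC¹. *JCSS* 38(1).
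- Beimel, A.; Bergadano, F.; Bshouty, N.; Kushilevitz, E.; Varricchio, S. 2000. Learning functions represented as multiplicity automata. *J. ACM* 47(3).
- Bhattamishra, S.; Blunsom, P.; Kanade, V. 2025. Hardness of learning regular languages in the next symbol prediction setting. arXiv:2510.18634.
- Bollig, B.; Katoen, J.-P.; Kern, C.; Leucker, M. 2010. Learning communicating automata from MSCs. *IEEE TSE* 36(3).
- Clark, A.; Thollard, F. 2004. PAC-learnability of probabilistic deterministic finite state automata. *JMLR* 5.
- Emerson, E. A.; Namjoshi, K. 1998. On model checking for non-deterministic infinite-state systems. *LICS*.
- Enciso, G.; Erban, R.; Kim, J. 2020. Identifiability of stochastically modelled reaction networks. arXiv:2006.02272.
- Esparza, J.; Finkel, A.; Mayr, R. 1999. On the verification of broadcast protocols. *LICS*.
- Fisman, D.; Izsak, N.; Jacobs, S. 2024. Learning broadcast protocols. *AAAI*.
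- Garey, M.; Johnson, D. 1979. *Computers and Intractability*. Freeman.
- Izsak, N.; Fisman, D.; Jacobs, S. 2024. Learning broadcast protocols with LeoParDS. *ATVA*.
- Kakade, S.; Krishnamurthy, A.; Mahajan, G.; Zhang, C. 2023. Learning hidden Markov models using conditional samples. *COLT*.
- Kearns, M.; Mansour, Y.; Ron, D.; Rubinfeld, R.; Schapire, R.; Sellie, L. 1994. On the learnability of discrete distributions. *STOC*.
- Li, L.; Littman, M.; Walsh, T. 2008. Knows what it knows: a framework for self-aware learning. *ICML*.
- Muscholl, A.; Walukiewicz, I. 2022. Active learning for sound negotiations. *LICS*.
- Naor, M.; Reingold, O. 2004. Number-theoretic constructions of efficient pseudo-random functions. *J. ACM* 51(2).
- Ron, D.; Singer, Y.; Tishby, N. 1998. On the learnability and usage of acyclic probabilistic finite automata. *JCSS* 56(2).
- Strehl, A.; Littman, M. 2007. Online linear regression and its application to model-based reinforcement learning. *NIPS*.
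- Uehara, M.; Sekhari, A.; Lee, J.; Kallus, N.; Sun, W. 2022. Computationally efficient PAC RL in POMDPs with latent determinism and conditional embeddings. arXiv:2206.12081.

# Proofs Appendix

## A Complete Proofs for Section 3

**Proof of Lemma 3.1.** Adding or removing a process that never sends does not change the moves of the others. At most $|w|$ processes send during $w$. ∎

**Proof of Lemma 3.2.** For each state $s$, choose an action $c(s)$ with source $s$. This is possible because no state is hidden. Let $C$ be the $S\times A$ matrix with entry $\rho_{c(s)b}$ at position $(s,c(s))$ and zeros elsewhere. Then
$$Cr_q=\frac{q}{q[s_b]},\qquad\mathbf 1^\top C\,\frac{r_q}{n}=\frac1{q[s_b]},$$
where the second identity follows by summing the first. Define the block matrix
$$G=\bigl(\,M_aC\ \big|\ (e_{t_a}-e_{f_a(s_a)})\mathbf 1^\top C\,\bigr).$$
By (1), $Gx_q=(q\cdot a)/q[s_b]$. Write $G_s$ for row $s$ of $G$.

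For item 1, let row $c$ of $W'$ be $G_{s_c}/\rho_{cb'}$, and let $\ell'^\top=G_{s_{b'}}$.

For item 2, let row $c$ of $W$ be $\lambda_cG_{s_c}$, and let $\ell^\top=\mathbf 1^\top W$. Then $p_{q\cdot a}=Wx_q/\ell^\top x_q$. Moreover $\ell^\top=\sum_s\Lambda_sG_s$, where $\Lambda_s\in[1,k\kappa]$ is the total rate of the actions with source $s$. Hence $\ell^\top x_q\ge n/q[s_b]\ge1$.

If the gauge is $N$-bounded, each nonzero column of $G$ is a unit vector or a difference of two unit vectors, multiplied by a number in $(0,N]$. So every entry of $\ell$ has absolute value at most $k\kappa N$, and $\|\ell\|_1\le2k^2\kappa N\le R$. Finally, $\|x_q\|_\infty\le N^2\le R$ when $n\le N$. ∎

**Proof of Lemma 3.4.** Write $x=x_q$. Suppose the step succeeds on list $(b,a,b'')$, with solution $(v,y)$. Let $W',\ell'$ be given by Lemma 3.2(1) for $b''$. By validity, the rows of the list are values of the map $z\mapsto W'z/\ell'^\top z$. Lemma 3.3 therefore gives $W'x=(\ell'^\top x)\,y$.

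Some action is enabled in $q\cdot a$, so $W'x\ne0$. Hence $\ell'^\top x\ne0$, which means that $b''$ is enabled in $q\cdot a$, and
$$y[c]=\frac{(q\cdot a)[s_c]}{\rho_{cb''}\,(q\cdot a)[s_{b''}]}.$$

If $c$ is enabled in $q\cdot a$, then $Y_cv=y[c]\,x\ne0$. Thus $Y_c\ne0$, and $r_i'[c]\ne0$ for some row. That row has anchor $b''$, so $c\ge b''$. It follows that $b''=b'$ and $y=r_{q\cdot a}$, which proves item 1.

For item 2, take the map of Lemma 3.2(1) for $b'$. Its denominator at $x$ is nonzero. If $xx^\top$ were in the span of list $(b,a,b')$, system (3) would be solvable by Lemma 3.3, and the step would succeed. ∎

## B Complete Proofs for Section 4

**Proof of Lemma 4.1.** Let $\Phi$ be the $m\times d^2$ matrix whose $i$-th row lists the entries of $x_ix_i^\top$. Let $\Pi$ be the orthogonal projection onto the column space of $\Phi$. It is rational and computable in polynomial time.

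The trace of $\Pi$ is at most $d^2$, so we can choose $j$ with $\Pi_{jj}\le d^2/m$. Put $x=x_j$ and $\alpha_i=\Pi_{ji}$. From $\Pi\Phi=\Phi$ and $\Pi\Pi^\top=\Pi$ we get
$$xx^\top=\sum_i\alpha_ix_ix_i^\top,\qquad\sum_i\alpha_i^2=\Pi_{jj}\le d^2/m.$$
These choices do not depend on the labels.

Define the symmetric matrices
$$\hat Y_c=\sum_{i:\,c_i=c}\alpha_ix_ix_i^\top.$$
The expectation of $\hat Y_c$ is the matrix $Y_c$ of Lemma 3.3. Each entry of $\hat Y_c$ is a sum of independent terms, the $i$-th of which ranges over an interval of length at most $|\alpha_i|R^2$.

Put $\tau=\eta/(2R^2)$. By Hoeffding's inequality, all entries of all the $\hat Y_c-Y_c$ have absolute value at most $\tau$, except with probability
$$2kd^2\exp\!\Bigl(-\frac{2\tau^2m}{R^4d^2}\Bigr)\le\beta.$$
Assume that this bound on the entries holds.

Use linear programming to find $v$ and $\hat p$ with
$$\|v\|_1\le R,\qquad v^\top x=1,\qquad\|\hat Y_cv-\hat p[c]\,x\|_\infty\le\tau R\quad\text{for all }c.$$
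Let $v^*=\ell/\ell^\top x$. Then $\|v^*\|_1\le R$, and Lemma 3.3 shows that $(v^*,F(x))$ is a solution. So the program is feasible.

Now let $(v,\hat p)$ be any solution. Multiply its last constraint by $v^{*\top}$, and multiply the corresponding constraint for $(v^*,F(x))$ by $v^\top$. This gives
$$|v^{*\top}\hat Y_cv-\hat p[c]|\le\tau R^2,\qquad|v^\top\hat Y_cv^*-F(x)[c]|\le\tau R^2.$$
The two bilinear terms are equal, because $\hat Y_c$ is symmetric. Hence $|\hat p[c]-F(x)[c]|\le2\tau R^2=\eta$. ∎

**Proof of Lemma 4.2.** Every positive entry of $p_q$ is at least $\mu=1/(k\kappa N)$, and $\eta=\gamma\mu<\mu/2$. So the enabled actions are exactly those with $\hat p[c]>\mu/2$. This identifies the anchor $b$.

For each enabled $c$, the ratio $\hat p[c]/\hat p[b]$ is within a factor $(1+\gamma)/(1-\gamma)\le e^{3\gamma}$ of $p_q[c]/p_q[b]$.

If $(c,b)$ is unfixed, fixing it makes $r_q[c]=1$ and keeps the gauge $N$-bounded. Store $\hat\theta_{cb}=\hat p[c]/\hat p[b]$, which is accurate by (2).

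If $(c,b)$ is already fixed, then (2) shows that $\hat p[c]/(\hat p[b]\,\hat\theta_{cb})$ is within a factor $e^{6\gamma}$ of $r_q[c]$. The number $r_q[c]$ is a quotient of two integers in $\{1,\dots,N^2\}$. Two distinct such quotients differ by a factor of at least $1+N^{-4}>e^{12\gamma}$. So $r_q[c]$ is the quotient closest in ratio to the estimate, and exhaustive search finds it. ∎

**Proof of Corollary 4.4.** Put $\varepsilon'=\varepsilon/(8T_{\max})$. Suppose $H$ solves Problem 2.1 with parameter $\varepsilon'$. Generate words letter by letter from $H$, choosing uniformly when it answers "?". Every covered word receives at least a fraction $1-T_{\max}\varepsilon'$ of its true probability. The average total variation distance is therefore at most $(T_{\max}+1)\varepsilon'\le\varepsilon/4$.

For large $n$, we compare $B^n$ with a one-process system. Let $B_\infty$ be $B$ with each target $t_a$ replaced by $f_a(s_a)$. During the first $T_{\max}$ steps of $B^n$, the processes that have not yet sent share one state, and all other states together hold at most $T_{\max}$ processes. At each step, the action comes from another state with probability at most $k\kappa T_{\max}/(n-T_{\max})$. Otherwise it is chosen among the actions of the shared state in proportion to their rates, and the shared state becomes $f_a(s_a)$. So runs of $B^n$ and $B_\infty^1$ can be coupled to agree except with probability
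$$\zeta(n)=k\kappa T_{\max}^2/(n-T_{\max}).$$

Let $m_1$ bound the number of draws that $\mathfrak I$ uses for one process, with parameters $\varepsilon'$ and $\delta/4$. Choose a polynomially large $N>T_{\max}$ with $\zeta(N)\le\min(\varepsilon/4,\ \delta/(4m_1))$.

Split the draws into those with $n\le N$ and those with $n>N$. Run $\mathfrak I$ on each part, with parameters $\varepsilon'$ and $\delta/4$, replacing $n$ by 1 in the second part. If a part supplies too few draws, use the uniform distribution for it.

With polynomially many draws, every part of probability at least $\varepsilon/2$ supplies enough of them, except with total probability $\delta/4$. The coupling of the second part fails with probability at most $\delta/4$, and so does each of the two executions of $\mathfrak I$. Outside these events, the average distance on such a part is at most $\varepsilon/4+\varepsilon/4$. At most one part has probability below $\varepsilon/2$, and it contributes at most $\varepsilon/2$. ∎

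## C Complete Proofs for Sections 6 and 7

In these constructions, unspecified responses are self-loops. An *idle* action is a self-loop that all other processes ignore.

**Proof of Theorem 6.1.** An instance of 3-PARTITION consists of integers $c_1,\dots,c_{3g}$, written in unary, with sum $gK$ and with $K/4<c_j<K/2$. It asks for a map $\pi$ that splits them into $g$ groups of sum $K$. The problem is NP-complete (Garey and Johnson 1979). By doubling, we may assume $c_j\ge2$.

Put $n=gK+1$. For a solution $\pi$, define a BP with states $h_1,\dots,h_n$, $x_1,\dots,x_{3g}$, $y_1,\dots,y_g$ and $z$. The initial state is $h_1$. Each state has one action, named after it.

- For $i<n$, action $h_i$ moves its sender to some $x_j$, and the other processes in $h_i$ to $h_{i+1}$. The first $c_1$ senders go to $x_1$, the next $c_2$ go to $x_2$, and so on.
- Action $h_n$ moves the processes in $h_n$ to $z$, and those in $x_j$ to $y_{\pi(j)}$.
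- Action $y_l$ moves its sender to $z$. Actions $x_j$ and $z$ are idle.

With $n$ processes, every $y_l$ holds $K$ processes just after $h_n$. So runs can be sampled without knowing $\pi$.

After $2n-1$ non-idle steps, all processes are in $z$. Until then, each step is non-idle with probability at least $1/n$. By Markov's inequality, all processes reach $z$ within $4n^2$ steps with probability at least $1/2$.

Run the proper learner with $T=4n^2+1$, $\varepsilon=1/(2n)$ and $\delta=1/3$. If it succeeds, its output $B'$ is accurate along some run on which all processes reach $z$. On that run, no two actions are enabled at exactly the same times. Hence distinct actions have distinct sources in $B'$. Since $B'$ has no hidden states, each of its states has exactly one action.

In both BPs, then, the probability of an action is the number of processes in its source divided by $n$. Agreement within a factor $1+1/(2n)$ forces these numbers to be equal.

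So in $B'$ the action $h_n$ turns the counts $c_1,\dots,c_{3g}$ and one sender into the counts $K,\dots,K,1$. Because $c_j\ge2$, the single process is the sender. The response function of $h_n$ is therefore a solution. We can read it from $B'$ and verify it, and we reject if this fails or the learner exceeds its time bound. This puts 3-PARTITION in RP. ∎

**Proof of Theorem 7.1.** For $\sigma\in\{0,1\}^g$, take states $s_0$, $v_1,\dots,v_{g+1}$, $h$, $y_0$, $y_1$ and $z$. Only $h$ is hidden.

- Action $i$, from $s_0$, moves its sender to $v_1$ and everyone else to $h$.
- For $j\le g$, state $v_j$ has actions $0_j$ and $1_j$, which move all processes in $v_j$ to $v_{j+1}$. The exception is $1_j$ when $\sigma_j=1$. It moves all processes in $v_j$ to $h$, and those in $h$ to $v_{j+1}$.
- Action $\#$, from $v_{g+1}$, moves all processes in $v_{g+1}$ to $y_1$, and those in $h$ to $y_0$.
- Actions $y_0$ and $y_1$, sent from the states of the same name, move everyone to $z$. State $z$ has an idle action.

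The occupied states along a word are the same for every $n\ge2$, so 2 is a cutoff.

Take $n=3$ and $T=g+3$. A run consists of $i$, a uniform string $\xi$ of $g$ bits, the action $\#$, and one of $y_0,y_1$. Just before $\#$, state $h$ holds two processes if $\langle\sigma,\xi\rangle$ is even, and one if it is odd. The index of the last action is therefore the parity, flipped with probability $1/3$. Thus LPN samples are exactly draws.

A solution of Problem 2.1 with $\varepsilon=1/10$ reveals the parity for at least nine tenths of all $\xi$. Adding its answers on $\xi$ and $\xi\oplus e_j$, for uniform $\xi$, gives $\sigma_j$ with probability at least $4/5$. Majority votes recover $\sigma$. ∎

**Proof of Theorem 7.2.** We use two published results. If factoring Blum integers is hard, there is a pseudorandom function family $F_K:\{0,1\}^g\to\{0,1\}$ computed by circuits of fan-in two and depth $O(\log g)$ (Naor and Reingold 2004). Each such function is computed by a width-5 permutation branching program of polynomial length (Barrington 1989). On input $\xi$, instruction $t$ applies a permutation $\pi_{t,\xi_{j_t}}$ of $\{1,\dots,5\}$. The product is the identity if $F_K(\xi)=0$, and a 5-cycle otherwise.

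By padding with identity instructions, we may assume that the length $J$ and the indices $j_t$ do not depend on $K$, and that the last instruction is the identity.

The BP has loading states $h_1,\dots,h_{g+7}$, work states $y_1,\dots,y_5$, register states $(j,\sigma,t)$ for $j\le g$, $\sigma\in\{0,1\}$ and $0\le t\le J$, and two more states $y$ and $z$. The initial state is $h_1$. Every state has an idle action, so none is hidden. The other actions are as follows.

- States $h_1,\dots,h_6$ each have one action, with targets $y_1,\dots,y_5,y_1$ respectively. For $j\le g$, state $h_{6+j}$ has two actions, with targets $(j,0,0)$ and $(j,1,0)$. Each of these actions, sent from $h_i$, moves the other processes in $h_i$ to $h_{i+1}$.
- State $h_{g+7}$ has an action that moves all its processes to $z$, and each $(j,\sigma,0)$ to $(j,\sigma,1)$.
- For $1\le t<J$, state $(j_t,\sigma,t)$ has an action that moves every register state $(j,\sigma',t)$ to $(j,\sigma',t+1)$. It also permutes the work states by $\pi_{t,\sigma}$.
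- Each state $(j_J,\sigma,J)$ has an action that moves $y_1$ to $y$, and all other work and register states to $z$.
- State $y$ has an action $o$, which moves its sender to $z$.

Processes beyond the first $g+7$ stay in states that are occupied anyway and end in $z$. So $g+7$ is a cutoff, and the BP is fine.

Once the program starts, the registers hold an input $\xi$ and force the instructions to be executed in order on that input. All five work states remain occupied until the last instruction, so feasibility up to that point does not depend on $K$. Afterwards, $y$ holds two processes if $F_K(\xi)=0$, and one otherwise. Hence every membership query $(w,n)$ can be answered with at most one call to $F_K$.

Let $w_\xi$ be the word without idle actions that loads $\xi$ and executes the program. Then $w_\xi\,oo$ is feasible in $B^{g+7}$ iff $F_K(\xi)=0$. Consider the distribution of the pairs $(w_\xi\,oo,\ g+7)$ for uniform $\xi$.

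A polynomial-time predictor with error at most $1/4$ on this distribution would, using polynomially many oracle calls, predict $F_K$ at a fresh random point with probability at least $3/4$. For a truly random function, the success probability is at most $1/2$ plus a negligible term. This contradicts pseudorandomness. ∎
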